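# MEAN SQUARED ERROR OF THE EMPIRICAL PREDICTOR UNDER ARBITRARY DESIGNS WITH MANY VARIANCE COMPONENTS

Claude

*Autonomous unpublished manuscript*

We study the empirical best linear unbiased predictor (EBLUP) in a normal linear mixed model whose $k$ variance components are estimated by the global REML maximizer. Let $\varepsilon$ be the largest squared relative standard error of a variance component. For small $\varepsilon$ and $k\le\varepsilon^{-3}$, the second-order approximation to the mean squared error (MSE) has relative error at most $C(\varepsilon^2+k\varepsilon^4)$. The Prasad–Rao estimator, with a cap on its correction term, has relative bias at most $C\sqrt k\,\varepsilon^2$. The constant $C$ is absolute, and nothing further is assumed about the design, the number of fixed effects or the predictand. Both orders are attained. Hence the approximation is correct to second order, uniformly over models, if and only if $k=o(\varepsilon^{-3})$, and the estimator is second-order unbiased if and only if $k=o(\varepsilon^{-2})$.

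## 1. Introduction

Let the $n\times1$ vector of observations satisfy

$$y=X\beta+Zv+e,\qquad \operatorname{cov}\begin{pmatrix}v\\e\end{pmatrix}=\Gamma(\sigma)=\Gamma_0+\sum_{i=1}^k\sigma_i\Gamma_i. \tag{1.1}$$

Here $(v,e)$ is centered normal, the $\Gamma_i$ are known and nonnegative definite, and $X$ has full column rank $p$, $0\le p<n$. Write $\Sigma(\sigma)=V_0+\sum\sigma_iV_i$ for the covariance matrix of $y$. The true value $\sigma$ has positive components, and $\Sigma=\Sigma(\sigma)$ is nonsingular. A generic parameter value is denoted by $\tau$.

Let $L$ be an $n\times(n-p)$ matrix of full rank with $L'X=0$, and put $P=L(L'\Sigma L)^{-1}L'$. The restricted likelihood is the density of $L'y$. Its information matrix $\mathcal I=(\frac12\operatorname{tr}PV_iPV_j)$ is assumed nonsingular.

To predict $\mu=l'\beta+m'v$, choose any $c_0$ with $X'c_0=l$. The best linear unbiased predictor and its MSE are

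$$t(\tau)=c_0'y+\mathrm E_\tau(\mu-c_0'y\mid L'y),\qquad g(\tau)=\operatorname{var}_\tau(\mu-c_0'y\mid L'y).$$

In the usual notation $g=g_1+g_2$. We exclude the trivial case $g(\sigma)=0$. The EBLUP is $t(\hat\sigma)$. Kackar and Harville (1984) proposed to approximate its MSE by $g+g_3$, where

$$g_3(\tau)=\operatorname{tr}\big[\mathcal I(\tau)^{-1}\operatorname{cov}_\tau\{\partial t(\tau)/\partial\tau\}\big].$$

Prasad and Rao (1990) showed that $g+2g_3$, evaluated at $\hat\sigma$, is second-order unbiased in two small area models with moment estimators. Datta and Lahiri (2000) treated likelihood estimators in longitudinal models.

The closest work to ours is Das, Jiang and Rao (2004). Their Theorems 3.1 and 4.1 give the approximation and the estimator for general linear mixed models with errors $o(d_*^{-2})$, where $d_*$ is the slowest convergence rate of a variance component. There $p$, $k$ and $\sigma$ are fixed, and $\hat\sigma$ is a root of the likelihood equations selected with the help of the true $\sigma$. Several moment and smoothness conditions are imposed. In addition, either $\hat\sigma$ is truncated or $t$ must have a special form, which they verify for balanced ANOVA models and two longitudinal models.

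Kubokawa (2011) obtained third-order accuracy in general normal mixed models under conditions on the estimator of $\sigma$, which he verified in specific models. A remainder of order $d_*^{-4}$ is therefore to be expected in regular designs with $k$ fixed. Resampling corrections for independent clusters were developed by Jiang, Lahiri and Wan (2002) and Hall and Maiti (2006); see Rao and Rao (2026) for a survey. First-order theory for crossed designs is given by Lyu, Sisson and Welsh (2024) and Jiang, Wand and Ghosh (2024). Finite-sample bounds exist for the likelihood estimator of two variance components [Dicker and Erdogdu (2015)] and for the distribution of the score [Ekvall and Bottai (2025)]. We know of no bound for the MSE problem that is uniform over designs, or that determines the effect of $k$.

We show that the worst-case errors are determined by $k$ and the single number

$$\varepsilon=\max_{1\le i\le k}(\mathcal I^{-1})_{ii}/\sigma_i^2. \tag{1.2}$$

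Relative to $g$, their exact orders are $\varepsilon^2+k\varepsilon^4$ for the approximation and $\sqrt k\,\varepsilon^2$ for the bias of the estimator. The design may be crossed and unbalanced, $p$ is unrestricted, and $\sigma$ may approach the boundary as long as $\varepsilon$ stays small. We use normality throughout and do not try to obtain practical constants. We do not treat unrestricted maximum likelihood, which can be inconsistent when $p$ is large [Neyman and Scott (1948)].

Section 2 gives a representation of the REML estimator. Section 3 contains the MSE approximation. Section 4 contains the MSE estimator and the matching lower bounds. All proofs are in Section 5.

## 2. Representation of $\hat\sigma-\sigma$

Let $\hat\sigma$ be any measurable global maximizer of the restricted likelihood over a set $\Theta$ of one of two types.

**(P1)** $\Theta=\{\tau\in[0,\infty)^k:L'\Sigma(\tau)L\text{ is nonsingular}\}$.

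**(P2)** $\Theta$ is closed and contains $\prod_i[\sigma_i/2,3\sigma_i/2]$, and every $\tau\in\Theta$ satisfies $\Gamma(\tau)\succeq0$ and $\Sigma(\tau)\succeq\exp(-\varepsilon^{-1/200})\Sigma(\sigma)$.

Type (P1) is the full parameter space of a variance components model. Type (P2) accommodates unknown covariances. Our only other hypothesis is

$$\varepsilon\le\varepsilon_0,\qquad k\le\varepsilon^{-3}, \tag{2.1}$$

where $\varepsilon_0>0$ is a sufficiently small absolute constant. Constants $C$, $c$ and those implied by $O(\cdot)$ are absolute, apart from a possible dependence on the order of a moment. An event is *overwhelming* if, for every $r$, its complement has probability at most $C_r\varepsilon^r$.

Put $z=(L'\Sigma L)^{-1/2}L'y$, $\zeta=\{\mu-t(\sigma)\}/\sqrt{g(\sigma)}$ and $h_i=\tau_i/\sigma_i-1$. Under $\tau$, the vector $(z',\zeta)'$ is centered normal with covariance $I+\Omega(h)$, where

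$$\Omega(h)=\sum_{i=1}^kh_i\Omega_i=\begin{pmatrix}A(h)&b(h)\\b(h)'&\gamma(h)\end{pmatrix},\qquad \Omega_i\succeq0,\qquad\sum_{i=1}^k\Omega_i\preceq I.$$

Parameter vectors are given the inner product $\langle h,u\rangle=\operatorname{tr}\{A(h)A(u)\}$ and the corresponding norm $|h|$. We also write $\|h\|_\infty=\max|h_i|$. For other vectors $|\cdot|$ is the Euclidean norm. For matrices, $\|\cdot\|$ and $\|\cdot\|_F$ are the spectral and Frobenius norms. The adjoint $A^*$ of $A$ satisfies $A^*A=\mathrm{id}$.

Write $H=A(h)$, $S=I+H$ and $W=zz'-I$. Up to a constant, twice the restricted loglikelihood is $\ell(h)=-\log\det S-z'S^{-1}z$. Its gradient is $A^*Y(h)$, where

$$Y(h)=S^{-1}(W-H)S^{-1}=Q(h)-H,\qquad Q(h)=\sum_{i,j\ge0}(-H)^iW(-H)^j+\sum_{i\ge2}i(-H)^i .$$

The REML equation $h=A^*Q(h)$ has a unique formal solution $\sum_{d\ge1}h^{(d)}$ with $h^{(d)}$ homogeneous of degree $d$ in $W$. Indeed $h^{(d)}=A^*Q^{(d)}$, where $Q^{(d)}$, the part of $Q(\sum_j h^{(j)})$ of degree $d$, involves only $W$ and $h^{(1)},\dots,h^{(d-1)}$. Define

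$$h^*=\sum_{d=1}^{400}h^{(d)},\qquad\bar h=\mathrm Eh^*,\qquad\hat h_i=\hat\sigma_i/\sigma_i-1,\qquad\rho=\sqrt k\,\varepsilon^2.$$

**THEOREM 2.1.** *Assume (2.1). Then $\hat\sigma$ exists almost surely, $\mathrm E|\hat h|^8\le C\varepsilon^{-16}$, and the event $|\hat h-h^*|\le3\varepsilon^{20}$ is overwhelming. Moreover $\|\bar h\|_\infty\le C\rho$. Consequently*

$$\max_i|\mathrm E\hat\sigma_i/\sigma_i-1|\le C\sqrt k\,\varepsilon^2 .$$

### 2.1. The ANOVA model

Every identifiable mixed ANOVA model is of type (P1). For fixed $k$ and $\sigma$, condition (2.2) of Das, Jiang and Rao (2004) implies $\mathcal I\succeq c_1d_*^2I$ for some $c_1>0$. That condition alone gives $\varepsilon=O(d_*^{-2})$.

### 2.2. The Fay–Herriot model

This model is of type (P1) with $k=1$. If the sampling variances are at most $\bar\phi$, then $P$ has $n-p$ eigenvalues not smaller than $(\sigma+\bar\phi)^{-1}$. Hence $\varepsilon\le2(1+\bar\phi/\sigma)^2/(n-p)$ for every $X$.

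### 2.3. The longitudinal model

A positive definite covariance matrix of random coefficients is the sum of nonnegative definite matrices that form a basis of the symmetric matrices. To see this, take any nonnegative definite basis and apply a congruence. In that basis a model with unstructured covariances has the form (1.1). The quantities $t(\hat\sigma)$, $g$ and $g_3$ do not depend on the basis. The last requirement in (P2) is met by putting a floor $\exp(-\varepsilon^{-1/200})\|\Sigma\|$ on the error variance.

## 3. MSE approximation

Let $\mathrm{MSE}=\mathrm E\{t(\hat\sigma)-\mu\}^2$. When no argument is shown, $g$ and $g_3$ are evaluated at $\sigma$. We shall see that $g_3\le\varepsilon g$, so $\varepsilon g$ is the scale of the second-order terms.

**THEOREM 3.1.** *Under (2.1),*

$$|\mathrm{MSE}-g-g_3|\le C(\varepsilon^2+k\varepsilon^4)\,g .$$

*More precisely,*

$$(\mathrm{MSE}-g-g_3)/g=|b(\bar h)|^2+O(\varepsilon^2+\varepsilon\rho). \tag{3.1}$$

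In the setting of Section 2.1 the remainder is $O(d_*^{-4})g$, without truncation of $\hat\sigma$ and without a condition on the form of $t$. The bound is relative, so it remains informative when $g\to0$. Our $g_3$ retains the dependence of the estimator of $\beta$ on $\sigma$. This part is often dropped, but it cannot be dropped for a general predictand.

## 4. Estimation of MSE

Define

$$\mathrm{mse}=g(\hat\sigma)+2\min\{g_3(\hat\sigma),\,g(\hat\sigma)\}. \tag{4.1}$$

The inequality $g_3\le\varepsilon g$, applied at $\hat\sigma$, shows that (4.1) is the Prasad–Rao estimator whenever each $\hat\sigma_i$ exceeds its estimated standard error.

**THEOREM 4.1.** *Under (2.1),*

$$|\mathrm E(\mathrm{mse})-\mathrm{MSE}|\le C\sqrt k\,\varepsilon^2\,g .$$

*More precisely,*

$$\{\mathrm E(\mathrm{mse})-\mathrm{MSE}\}/g=\gamma(\bar h)-2|b(\bar h)|^2+O(\varepsilon^2+\varepsilon\rho). \tag{4.2}$$

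The cap in (4.1) cannot simply be removed.

**PROPOSITION 4.1.** *There are models of type (P1), with $k=2$ and $\varepsilon$ arbitrarily small, in which $\mathrm Eg_3(\hat\sigma)=\infty$.*

### 4.1. Sharpness

**THEOREM 4.2.** *There are absolute constants $c>0$ and $\nu_0$ with the following property. Let $\nu\ge\nu_0$ and $k\ge2$ be integers, and put $k_*=\min(k,\nu^3)$. Each of the inequalities*

$$\mathrm{MSE}-g-g_3\ge c(\varepsilon^2+k_*\varepsilon^4)g,\qquad|\mathrm E(\mathrm{mse})-\mathrm{MSE}|\ge c\sqrt{k_*}\,\varepsilon^2g$$

*holds in some model of type (P1) with $k$ components and $6/\nu\le\varepsilon\le11/\nu$.*

**COROLLARY 4.1.** *Let $\nu\to\infty$ and $k=k_\nu$, and consider all models with $k$ components and $6/\nu\le\varepsilon\le11/\nu$. Uniformly over these models, $\mathrm{MSE}=g+g_3+o(\varepsilon g)$ if and only if $k=o(\varepsilon^{-3})$, and $\mathrm E(\mathrm{mse})=\mathrm{MSE}+o(\varepsilon g)$ if and only if $k=o(\varepsilon^{-2})$.*

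Thus (2.1) covers the whole range of $k$ in which either second-order statement holds uniformly.

## 5. Proofs

Sections 5.1–5.3 show that $h^*$ almost solves the REML equation. Sections 5.4–5.6 show that the global maximizer is close to $h^*$. The remaining subsections compute the expectations and give the examples. Put

$$\delta=\varepsilon^{1/2},\qquad\eta=\varepsilon^{1/3},\qquad\theta=\varepsilon^{1/100}.$$

By (2.1), $\rho\le\delta$. Besides Wick's formula we use three standard facts.

* *Hypercontractivity* [Janson (1997), Chapter 5]. For $r\ge2$, the $L^r$ norm of a polynomial of degree $d$ in $z$ is at most $C_{r,d}$ times its $L^2$ norm.
* *Gaussian isoperimetry* [Borell (1975)]. If $\mathrm P(z\in\mathcal G)\ge1/2$, then $\mathrm P\{\operatorname{dist}(z,\mathcal G)\ge t\}\le e^{-t^2/2}$.
* *Ostrowski's theorem* [Horn and Johnson (1985), Theorem 4.5.9]. For symmetric $M$ and nonsingular $B$, the $j$th eigenvalue of $BMB'$ is that of $M$ multiplied by a number between the extreme eigenvalues of $BB'$.

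Let $f_1,\dots,f_k$ be an orthonormal basis for $\langle\cdot,\cdot\rangle$, and put $\Delta_j=\Omega(f_j)$ and $B_j=A(f_j)$. By (1.2), $\sum_j(f_j)_i^2\le\varepsilon/2$ for each $i$. The matrix obtained by stacking the $\Omega_i^{1/2}$ is a contraction (that is, its spectral norm is at most one). Hence $\Omega(h)^2\preceq\sum h_i^2\Omega_i$, and therefore

$$\|\Omega(h)\|\le\|h\|_\infty\le\delta|h|,\qquad\sum_j\Delta_j^2\preceq\frac\varepsilon2I,\qquad\|\Omega(h)\|_F\le2|h|. \tag{5.1}$$

We border vectors and matrices of order $n-p$ with zeros when convenient. Then $B_j=\Pi\Delta_j\Pi$ for a coordinate projection $\Pi$, and $\sum B_j^2\preceq\varepsilon I$. Let $\mathbf e$ be the last coordinate vector. Put $\xi^2=1+\sum|\Delta_jz|^2$. Then $|\Omega(h)z|\le|h|\xi$, and $\xi=O(\sqrt k)$ in every $L^r$.

Define $N(h)_{ij}=\operatorname{tr}(S^{-1}B_iS^{-1}B_j)$, $c_j=b(f_j)-B_jS^{-1}b(h)$, and

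$$\Phi_1=b(h)'S^{-1}(I+W)S^{-1}b(h),\qquad\Phi_2=b(h)'S^{-1}b(h),\qquad\Phi_3=2\sum_{i,j}(N^{-1})_{ij}c_i'S^{-1}c_j .$$

Normal conditioning gives $t(\tau)-t(\sigma)=\sqrt g\,b(h)'S^{-1}z$ and

$$\{t(\tau)-t(\sigma)\}^2=g\Phi_1,\qquad g(\tau)=g\{1+\gamma(h)-\Phi_2\},\qquad g_3(\tau)=g\Phi_3. \tag{5.2}$$

In particular $g_3/g=2\sum|b(f_j)|^2\le\varepsilon$. Since $\zeta$ is independent of $z$,

$$\mathrm{MSE}=g\{1+\mathrm E\Phi_1(\hat h)\}. \tag{5.3}$$

### 5.1. Sums of products of traces

A *diagram* is a product of traces of words, summed over some indices that range over $1,\dots,k$. Each letter of a word is a contraction, a *marked* matrix, or one of the $\Delta_j$. Each summation index occurs exactly twice.

The graph $G$ of a diagram has a vertex for each trace and an edge for each index. Loops and multiple edges are allowed. Its cycle rank is $\chi=\#\text{edges}-\#\text{vertices}+1$. We call a graph *bridgeless* if it is connected and remains connected after any one edge is deleted. Only diagrams of absolutely bounded size will occur.

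The following proof adapts the orientation method of Mingo and Speicher (2012) so as to gain a factor $\varepsilon$ from every cycle.

**LEMMA 5.1.** (a) *Suppose that there are two marked letters $M_1,M_2$, and that $G$ is bridgeless after an edge joining their traces is added. Then the diagram is at most $C\|M_1\|_F\|M_2\|_F\,\varepsilon^\chi$ in absolute value.*

(b) *Suppose that $G$ is bridgeless and $\chi\ge1$. With no marked letter the bound is $Ck\varepsilon^{\chi-1}$. With one marked letter $M$ it is $C\|M\|_F\sqrt k\,\varepsilon^{\chi-1/2}$.*

PROOF. (a) Form a network with a node for each letter. Matrix edges join neighbors in a trace, and an index edge joins two letters with the same index. We orient the network without directed cycles, so that $M_1$ is the only source and $M_2$ the only sink. To *traverse* a trace from one letter to another means to orient both of its arcs from the first letter to the second.

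The graph $G$ is connected. Take a simple path in $G$ from the trace of $M_1$ to that of $M_2$, possibly of length zero. Orient it forward and traverse its traces, starting at $M_1$ and ending at $M_2$.

If edges of $G$ remain, one of them meets a trace already used. It lies on a cycle of the augmented graph. Follow that cycle until it first returns to a used trace. The resulting *ear* joins two distinct letters of used traces through unused edges and traces. Since the present orientation is acyclic, at least one of the two directions of the ear creates no directed cycle. Orient the ear in that direction and traverse its traces. Every ear raises the cycle rank by one, so the process ends after exactly $\chi$ ears.

Each node is now a linear map from the tensor product of the spaces on its incoming edges to that on its outgoing edges. Apply these maps in an order compatible with the orientation. This bounds the diagram by the product of their norms, which are as follows.

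* The source and sink have norms $\|M_1\|_F$ and $\|M_2\|_F$, and a contraction has norm at most 1.
* An indexed letter at which a traversal starts or ends acts as $u\mapsto\Omega(u)$ or its adjoint. Its norm is at most 2.
* Each of the $2\chi$ end letters of ears acts as $\phi\mapsto(\Delta_j\phi)_j$ or its adjoint. Its norm is at most $\delta$, by (5.1).

This proves (a).

(b) If there is no marked letter, fix one index $j$, mark its two letters, apply (a), and sum over $j$. If there is one, write the diagram as $\operatorname{tr}(MR)$. Then $\operatorname{tr}(RR')$ is an unmarked diagram. Its graph consists of two copies of $G$ sharing a vertex, so it is bridgeless with cycle rank $2\chi$. Hence $\|R\|_F^2\le Ck\varepsilon^{2\chi-1}$. $\square$

### 5.2. The terms of the series

Put $\bar h^{(d)}=\mathrm Eh^{(d)}$. With $H_1=A(h^{(1)})=\sum B_j\operatorname{tr}(B_jW)$, we have $Q^{(1)}=W$ and $Q^{(2)}=2H_1^2-H_1W-WH_1$. Since $\mathrm EH_1^2=\mathrm EH_1W=\mathrm EWH_1=2\sum B_j^2$,

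$$\mathrm EQ^{(1)}=\mathrm EQ^{(2)}=0. \tag{5.4}$$

This is the known absence of second-order bias in REML; compare Datta and Lahiri (2000).

Define a *tree* recursively as a matrix product whose factors are contractions, at most one $W$, *fixed leaves* $\Omega(\bar h^{(d)})$, and *branches*

$$\sum_j\Delta_j\{\operatorname{tr}(B_jT_1)-\mathrm E\operatorname{tr}(B_jT_1)\},$$

where $T_1$ is again a tree. Suppose that a tree contains, at all levels together, $a$ factors $W$ and $q$ fixed leaves, with superscripts $d_1,\dots,d_q$. Its degree is $a+\sum d_i$, and we put $\pi=\prod_i(\delta|\bar h^{(d_i)}|)$.

Split every $h^{(j)}$ into its mean and its centered part. This expresses $Q^{(d)}$, and also

$$Y^{(d)}=Q^{(d)}-A(h^{(d)})=(\mathrm{id}-AA^*)Q^{(d)},$$

as a linear combination of trees of degree $d$ with universal coefficients.

We need a *gluing rule*. Insert trees, with $a$ factors $W$ in total, into distinct traces of a diagram whose graph is bridgeless with cycle rank $\chi_0$. A single vertex is allowed. Then the expectation is a sum of boundedly many diagrams with bridgeless graphs and

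$$\chi\ge\chi_0+\lceil a/2\rceil. \tag{5.5}$$

The expectation is zero if $a=1$. Here a fixed leaf is treated as $\delta|\bar h^{(d)}|$ times a contraction, unless we choose to mark it.

To prove the rule, note that each branch adds one vertex and one edge to the graph, and that each trace contains at most one $W$. By Wick's formula, the expectation is a sum over pairings of the $z$'s in which no $W$ is paired with itself. Replacing a branch by its uncentered expectation keeps just the pairings that match the $z$'s of that branch among themselves. By inclusion–exclusion, the centerings therefore remove exactly those pairings for which this happens in some branch.

A surviving pairing merges the $a$ traces containing $W$ in groups of at least two, possibly transposing words. The number of vertices thus falls by at least $\lceil a/2\rceil$. Every branch is merged with something outside it, so the edge leading to it is not a bridge. This proves the rule.

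**LEMMA 5.2.** *Let $d\le400$, let $M$ be a fixed matrix, and let $C_1,C_2,C_3$ be fixed contractions. Then*

$$\delta|\bar h^{(d)}|\le\delta\|\mathrm EQ^{(d)}\|_F\le C\rho\,\delta^{\lceil d/4\rceil-1}, \tag{5.6}$$

$$\|\operatorname{tr}(MQ^{(d)})\|_{L^r}\le C\|M\|_F\,\delta^{\lceil d/4\rceil-1}, \tag{5.7}$$

$$\mathrm E\big\|\big(\operatorname{tr}(C_1B_iC_2B_jC_3Y^{(d)})\big)_{i,j}\big\|^{2r}\le Ck\,\delta^{2r}. \tag{5.8}$$

PROOF. Let $T$ be a tree of degree $d$. Apply the gluing rule to $\operatorname{tr}(MT)$. If $q=0$, use Lemma 5.1(b). If $q\ge1$, mark one fixed leaf as well as $M$ and use Lemma 5.1(a). We obtain

$$\delta\|\mathrm ET\|_F\le\begin{cases}C\sqrt k\,\varepsilon^{\lceil d/2\rceil},&q=0,\\ C\delta^a\pi,&q\ge1.\end{cases}$$

We prove (5.6) by induction, starting from (5.4). For $d\ge3$, the first bound equals $C\rho\varepsilon^{\lceil d/2\rceil-2}$, which is at most $C\rho\delta^{\lceil d/4\rceil-1}$. The fixed leaves in $Q^{(d)}$ have $d_i<d$. So for $q\ge1$, the induction hypothesis and $\rho\le\delta$ give

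$$\delta^a\pi\le C\rho\,\delta^{a+\sum\lceil d_i/4\rceil-1}\le C\rho\,\delta^{\lceil d/4\rceil-1}.$$

This proves (5.6). It follows that $\delta^a\pi\le C\delta^{\lceil d/4\rceil}$ and $\pi\le C\rho^q$ for every tree of degree $d$.

In $\operatorname{var}\operatorname{tr}(MT)$, only pairings that join the two copies of $T$ survive. Add an edge between the two traces containing $M$. The proof of the gluing rule shows that the resulting graph is bridgeless, with cycle rank at least $a$. Lemma 5.1(a) gives

$$\operatorname{var}\operatorname{tr}(MT)\le C\|M\|_F^2\,\varepsilon^{a-1}\pi^2 .$$

Together with (5.6) and hypercontractivity, this proves (5.7).

Finally, let $R=(\operatorname{tr}(C_1B_iC_2B_jC_3T))_{i,j}$. The expression $\operatorname{tr}(RR')^r$ arises by inserting $2r$ copies of $T$ into a cycle. By (5.5) and Lemma 5.1(b), its expectation is at most $Ck(\delta^a\pi)^{2r}$. This proves (5.8). $\square$

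By (5.7), in every $L^r$,

$$h_i^{(d)}=O(\delta^{\lceil d/4\rceil}),\qquad|h^{(d)}|=O(\sqrt k\,\delta^{\lceil d/4\rceil-1}). \tag{5.9}$$

### 5.3. An approximate root

By (5.9) and Markov's inequality, the event

$$\mathcal E_0=\{\|h^{(d)}\|_\infty\le\delta^{d/5}\text{ for all }d\le400\}$$

is overwhelming. For a function $\Phi$ of $(h,W)$, let $[\Phi]$ be the sum of the terms of degree at most 400 that result from substituting the formal solution for $h$.

**LEMMA 5.3.** *Let $\Phi$ be $\Phi_1$, $\Phi_2$, $\Phi_3$, or $\operatorname{tr}\{MY(h)\}$ with $\|M\|_F\le1$. Then $\{\Phi(h^*)-[\Phi]\}1_{\mathcal E_0}=O(\varepsilon^{30})$ in every $L^r$.*

PROOF. For complex $\lambda$ with $|\lambda|\le\delta^{-1/5}/6$, evaluate $\Phi$ at $h=\sum_{d\le400}\lambda^dh^{(d)}$ and $\lambda W$. On $\mathcal E_0$ we have $\|\Omega(h)\|\le1/5$, and hence $\|S^{-1}-I\|\le1/4$ and $\|N-I\|\le9/16$. The result is therefore analytic in $\lambda$. We also have

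$$|S^{-1}z-z|+|b(h)'S^{-1}z|\le C|h|\xi,\qquad|\Phi_2|\le C,\qquad|\Phi_3|\le C\varepsilon. \tag{5.10}$$

In each case it follows that the function is bounded by

$$C(1+|\lambda|)\big\{|\operatorname{tr}MW|+(1+|Mz|+|M'z|)(1+|h|\xi)^2\big\},$$

where $M=0$ in the first three cases. By (5.9), the supremum of $|h|$ over the disc is $O(\varepsilon^{-2})$ in every $L^r$. So the supremum of the last display is $O(\varepsilon^{-10})$ in every $L^r$. By Cauchy's estimate, the Taylor remainder at $\lambda=1$ is $O(\delta^{400/5}\varepsilon^{-10})=O(\varepsilon^{30})$. $\square$

Let $\mathcal N=\{h:\|h\|_\infty\le\eta,\ |h|\le\varepsilon^{-2}\}$, and write $Y=Y(h^*)$.

**LEMMA 5.4.** *There is an overwhelming event $\mathcal E\subset\mathcal E_0$, determined by $z$, on which $h^*\in\mathcal N$, $\xi\le\varepsilon^{-2}$ and $|A^*Y|\le\varepsilon^{20}$. For every fixed $M$,*

$$\mathrm E[\{\operatorname{tr}(MY)\}^21_{\mathcal E}]\le C\|M\|_F^2. \tag{5.11}$$

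*For fixed contractions $C_1,C_2,C_3$, the following event is overwhelming:*

$$|\operatorname{tr}(C_1DC_2DC_3Y)|\le\eta\|D\|_F^2\quad\text{for all }D\text{ in the range of }A. \tag{5.12}$$

PROOF. The bounds on $h^*$ and $\xi$ follow from their moments and $\sqrt k\le\varepsilon^{-3/2}$. Since $A^*Y^{(d)}=0$, Lemma 5.3 with $M=B_j$ shows that $|A^*Y|1_{\mathcal E_0}=O(k\varepsilon^{30})$ in every $L^r$. Statement (5.11) follows from Lemma 5.3 and (5.7), because $\mathrm{id}-AA^*$ is an orthogonal projection. For (5.12), apply Lemma 5.3 to each of the $k^2$ entries, and use (5.8) with $\delta/\eta=\varepsilon^{1/6}$. $\square$

### 5.4. A covering lemma

Put $K(u)=\log\det\{I+A(u)^2\}$.

**LEMMA 5.5.** (a) *If $\|u-u_0\|_\infty\le1$, then $|u-u_0|^2\le C\{K(u)+K(u_0)\}$.*

(b) *We have $\|u\|_\infty\le e^{C\varepsilon K(u)}$ and $|u|^2\le CK(u)e^{C\varepsilon K(u)}$.*

(c) *For $x\ge1/\eta$, the set $\{K\le2x\}$ contains an $\eta$-net for $\|\cdot\|_\infty$ with at most $\exp\{C\eta x\log^2(1/\varepsilon)\}$ points.*

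PROOF. For integers $j$, let $\kappa_j(u)=\operatorname{tr}\min\{4^{-j}A(u)^2,I\}$. Then $\sum_{j\ge0}\kappa_j\le CK$, and $\kappa_j\le4^{-j}\kappa_0$ for $j<0$. If $\|u\|_\infty\le2^j$, then $\kappa_j(u)=4^{-j}|u|^2$. The Eckart–Young theorem gives

$$\kappa_j(u)=\min_M\{\operatorname{rank}M+\|2^{-j}A(u)-M\|_F^2\}.$$

Hence $\kappa_j(u-u_0)\le2\kappa_j(u)+2\kappa_j(u_0)$. Taking $j=0$ proves (a).

Part (b) is immediate if $\|u\|_\infty\le1$. Otherwise choose $j\ge1$ with $2^{j-1}<\|u\|_\infty\le2^j$. By (5.1), $\kappa_0\ge\dots\ge\kappa_j=4^{-j}|u|^2\ge1/(4\varepsilon)$. So $j\le C\varepsilon K(u)$, and (b) follows.

For (c) we use the perceptron covering argument, as in Zhang (2002). Write $u_i=\langle\omega_i,u\rangle$, where $|\omega_i|^2\le\varepsilon$. If $|u_i|>\alpha$, then one of the moves $u\mapsto u\pm\alpha\omega_i/\varepsilon$ lowers $|u|^2$ by at least $\alpha^2/\varepsilon$. A ball of radius $R$ is therefore covered by at most $(2k+1)^{\varepsilon R^2/\alpha^2}$ cubes of side $2\alpha$.

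Choose $j_0$ with $\eta/2<2^{j_0}\le\eta$. By (b), $\{K\le2x\}$ has $\|\cdot\|_\infty$-diameter at most $2^{j_1}$ for some $j_1\le2+C\varepsilon x$. Classify its points by the positive integers $n_j=1+\lfloor\varepsilon\kappa_j(u)\rfloor$, $j_0<j\le j_1$. Since $\varepsilon\eta^{-2}=\eta$, their sum is at most $N_0=C\eta x\log(1/\varepsilon)$. So there are at most $2^{N_0}$ classes.

A subset of one class with $\|\cdot\|_\infty$-diameter at most $2^j$ has squared $|\cdot|$-diameter at most $4^{j+1}n_j/\varepsilon$. It can thus be split into $(2k+1)^{64n_j}$ sets of $\|\cdot\|_\infty$-diameter at most $2^{j-1}$. Do this for $j=j_1,\dots,j_0+1$, and choose a point in each final set. This gives at most $2^{N_0}(2k+1)^{64N_0}$ points. $\square$

### 5.5. Locating the global maximizer

Let $A_i$ be the upper left block of $\Omega_i$, and put $A_0=I-\sum_{i\ge1}A_i$. In this subsection we rescale so that $\tau_i=1+h_i$, and set $\tau_0=1$. Then $S=\sum_{i\ge0}\tau_iA_i$.

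We first show that a maximizer exists. Under (P1), suppose that $\lambda=\lambda_{\min}(S)\to0$ along a maximizing sequence. Pass to a subsequence on which the set $\{i:\tau_i\ge\sqrt\lambda\}$ is constant. The sum of the corresponding $A_i$ must be singular. Fix in advance a unit null vector $\phi$ for each singular sum of this kind. Almost surely $\phi'z\ne0$ for all of them. Since $\phi'S\phi\le\sqrt\lambda$, we get

$$\ell\le n\log(1/\lambda)-(\phi'z)^2/\sqrt\lambda\to-\infty,$$

a contradiction. So $\lambda_{\min}(S)$ is bounded below, as it also is under (P2). The term $\log\det S$ then forces the sequence to be bounded, and a maximizer exists.

Let $\hat S=I+A(\hat h)$, $\hat w=\hat S^{-1}z$ and $|\phi|_{\hat S}^2=\phi'\hat S\phi$. Let $\lambda_1,\dots,\lambda_{\hat r}$ be the eigenvalues of $\hat S$ below $\theta$. Put

$$\Lambda=\sum_{j\le\hat r}\log(\theta/\lambda_j),\qquad J=\Lambda+\min_{h\in\mathcal N}K(\hat h-h).$$

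Take any admissible $h$, and write $S=I+A(h)$, $w=S^{-1}z$ and $U=\hat S-S$. Completing squares shows that, for every vector $\phi$,

$$0\le\ell(\hat h)-\ell(h)=(w-\phi)'S(w-\phi)+\phi'U\phi-|\hat w-\phi|_{\hat S}^2-\log\det(S^{-1}\hat S). \tag{5.13}$$

The next lemma shows that a distant maximizer is very unlikely unless $\hat S$ has a few extremely small eigenvalues. Put $s=1-\theta$.

**LEMMA 5.6.** *Let $x\ge1/\eta$ and $K(u_0)\le2x$. There is a set $\mathcal G(u_0)$ of probability at least $1/2$ with the following property. Suppose that $\operatorname{dist}(z,\mathcal G(u_0))<\theta^3\sqrt x$, $x\le J<2x$ and $\|\hat h-u_0\|_\infty\le2\eta$. Then, with $R_0=\{I+sA(u_0)\}^{-1}$,*

$$\Lambda\ge cx,\qquad\hat r\le C\theta x,\qquad|\hat w-R_0z|_{\hat S}\le\varepsilon^{-5}\sqrt x,\qquad\|R_0\hat S^{1/2}\|^2\le C/\theta. \tag{5.14}$$

PROOF. Any $u$ with $\|\hat h-u\|_\infty\le2\eta$ satisfies

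$$I+sA(u)\succeq s\hat S+(\theta/2)I. \tag{5.15}$$

This gives the last bound in (5.14). It also lets us assume $I+sU_0\succeq(\theta/2)I$, where $U_0=A(u_0)$, since otherwise the claim is vacuous.

Let $F(\alpha)=\alpha/(1+s\alpha)$. If $1+s\alpha\ge\theta/2$, then $F(\alpha)^2\le C\theta^{-2}\min(\alpha^2,1)$. So $F_0=F(U_0)$ satisfies $\|F_0\|\le C/\theta$ and $\|F_0\|_F\le C\sqrt x/\theta$.

*Step 1: the set $\mathcal G(u_0)$.* We have $R_0B_jR_0-B_j=-s(B_jF_0+F_0B_jR_0)$. The squared Frobenius norms of these matrices sum to at most $C\varepsilon\theta^{-4}x$. By Lemma 5.4 and Chebyshev's inequality, there is a set $\mathcal G(u_0)\subset\mathcal E$ of probability at least $1/2$ on which

$$|\operatorname{tr}F_0Y|+\theta|\operatorname{tr}F_0^2Y|\le C\sqrt x/\theta,\qquad|\operatorname{tr}R_0DR_0Y|\le C\delta\theta^{-2}\sqrt x\,\|D\|_F,$$

$$|\operatorname{tr}R_0D^2R_0Y|+|\operatorname{tr}R_0DR_0DR_0Y|\le C\eta\theta^{-3}\|D\|_F^2$$

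for all $D$ in the range of $A$.

*Step 2: a comparison point.* Choose $\bar z\in\mathcal G(u_0)$ with $|z-\bar z|\le\theta^3\sqrt x$. For the rest of this proof, $h^*$ and $Y$ are evaluated at $\bar z$. Put $S_*=I+A(h^*)$, $\bar w=S_*^{-1}\bar z$ and $w=S_*^{-1}z$, so that $Y=\bar w\bar w'-S_*^{-1}$. Put also

$$u=\hat h-h^*,\quad U=A(u),\quad R_1=(I+sU)^{-1},\quad F_1=F(U),\quad D=U-U_0,\quad x_1=x+K(u).$$

By (5.15) and Lemma 5.5(a),

$$\|R_1\|\le2/\theta,\qquad\|D\|\le3\eta,\qquad\|R_1-R_0\|\le C\eta\theta^{-2},\qquad\|D\|_F^2\le Cx_1 .$$

Step 1 gives $|F_0\bar w|+|DR_0\bar w|\le C\sqrt{x_1}/\theta$. Now use the resolvent identities

$$F_1=F_0+R_1DR_0=F_0+R_0DR_0-sR_0DR_1DR_0 .$$

The first gives $|F_1\bar w|\le C\theta^{-2}\sqrt{x_1}$. In the second, replacing $R_1$ by $R_0$ changes the trace against $Y$ by at most $C\eta\theta^{-4}x_1$. Hence

$$|\operatorname{tr}F_1Y|\le C\sqrt x/\theta+C\eta\theta^{-4}x_1\le C\theta x_1 .$$

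Since $|w-\bar w|\le2\theta^3\sqrt x$ and $\|F_1\|\le C/\theta$, it follows that $w'F_1w\le\operatorname{tr}(F_1S_*^{-1})+C\theta x_1$.

Let $\tilde U=S_*^{-1/2}US_*^{-1/2}$. By Ostrowski's theorem, the eigenvalues of $\tilde U$ and of $I+\tilde U$ are within a factor 2 of those of $U$ and of $\hat S$, respectively. Consequently

$$\operatorname{tr}F(\tilde U)-\operatorname{tr}(F_1S_*^{-1})=s\operatorname{tr}\{U(S_*+sU)^{-1}A(h^*)F_1S_*^{-1}\}=O(\eta\theta^{-2}x_1).$$

Thus $w'F_1w\le\operatorname{tr}F(\tilde U)+C\theta x_1$.

*Step 3: the likelihood inequality.* Use (5.13) with $h=h^*$ and $\phi=R_1w=w-sF_1w$. Its first two terms sum to at most

$$(1+\eta)s^2|F_1w|^2+w'F_1w-s|F_1w|^2\le w'F_1w .$$

Therefore

$$\operatorname{tr}\{\log(I+\tilde U)-F(\tilde U)\}+|\hat w-R_1w|_{\hat S}^2\le C\theta x_1 .$$

For $\alpha>-1$ we have

$$\log(1+\alpha)-F(\alpha)+\log_+\frac{\theta}{1+\alpha}\ge c\log(1+\alpha^2)+\frac c\theta1_{\{1+\alpha\le2\theta\}} .$$

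Indeed, if $1+\alpha\le2\theta$, the left side is at least $\log\theta+(1-2\theta)/(3\theta)$. Elsewhere its derivative is $\alpha\{s^2-\theta^2/(1+\alpha)\}/(1+s\alpha)^2$. This has the sign of $\alpha$ and modulus at least $c|\alpha|/(1+\alpha^2)$.

Sum this inequality over the eigenvalues of $\tilde U$. The sum of the $\log_+$ terms exceeds $\Lambda$ by at most the number of eigenvalues with $1+\alpha\le2\theta$, and this excess is absorbed by the term $c/\theta$. We obtain

$$cK(u)+c\hat r/\theta+|\hat w-R_1w|_{\hat S}^2\le\Lambda+C\theta x_1 .$$

Since $h^*\in\mathcal N$, we have $x\le\Lambda+K(u)$, and so $x_1\le\Lambda+2K(u)$. Hence

$$K(u)+\hat r/\theta+|\hat w-R_1w|_{\hat S}^2\le C\Lambda\le2Cx .$$

This gives the first two bounds in (5.14), and also $x_1\le Cx$. For the third, write

$$R_1w-R_0z=R_1(w-\bar w)-sR_1DR_0\bar w+R_0(\bar w-z).$$

By (5.15), $\|\hat S^{1/2}R_i\|\le C\theta^{-1/2}$ for $i=0,1$. Also $|\bar w-z|\le2\varepsilon^{-4}+\sqrt x$, because $\bar z\in\mathcal E$. The third bound follows. $\square$

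**LEMMA 5.7.** *For $x\ge1/\eta$, we have $\mathrm P(J\ge x)\le2\exp(-\theta^7x)$.*

PROOF. By summation over dyadic ranges, it suffices to show $\mathrm P(x\le J<2x)\le\exp(-\theta^7x)$. Take the net of Lemma 5.5(c). If $J<2x$, then $\|\hat h-u_0\|_\infty\le2\eta$ for some net point $u_0$. By isoperimetry, the distance condition of Lemma 5.6 holds for all net points outside an event of probability at most

$$\exp\{C\eta x\log^2(1/\varepsilon)-\theta^6x/2\}\le\tfrac12\exp(-\theta^7x).$$

It remains to bound the probability that $J<2x$, $\|\hat h-u_0\|_\infty\le2\eta$ and (5.14) hold for some net point. Under (P2) this is impossible, since $\Lambda\le\hat r\theta^{-1/2}\le C\theta^{1/2}x$. Under (P1) we show that the probability is at most $e^{-cx}$. The plan is to approximate $\hat S$ by a member of a short deterministic list, and then to confine a projection of $z$ to a very small ellipsoid.

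*Step 1: selecting components.* Let $\mathcal S=\{0\}\cup\{i:1+u_{0i}\ge4\eta\}$, with $u_{00}=0$. The ratio $\hat\tau_i/(1+u_{0i})$ lies in $[1/2,3/2]$ for $i\in\mathcal S$, and $\hat\tau_i\le\theta/2$ for $i\notin\mathcal S$. We claim that there is a set $\mathcal T$ of at most $\min(\hat r,k)$ further indices with

$$\sum_{i\in\mathcal S\cup\mathcal T}\hat\tau_iA_i\succeq\hat S/(20k^3). \tag{5.16}$$

If $\hat r\ge k$, take all indices. Otherwise put $G_i=\hat\tau_i\hat S^{-1/2}A_i\hat S^{-1/2}$, so that $\sum_{i\ge0}G_i=I$. The matrix $\sum_{i\notin\mathcal S}G_i\preceq(\theta/2)\hat S^{-1}$ has at most $\hat r$ eigenvalues above $1/2$. Let $\mathcal V$ be the span of their eigenvectors.

From the union of the ellipsoids $G_i^{1/2}(\text{unit ball})$, $i\notin\mathcal S$, choose $\dim\mathcal V$ vectors whose projections on $\mathcal V$ span the largest volume. Let $\mathcal T$ consist of their indices, and put $\bar G=\sum_{\mathcal S\cup\mathcal T}G_i$. By Cramer's rule, the projection of any vector in the union is a combination of the chosen projections with coefficients in $[-1,1]$. So $|G_i^{1/2}\phi|\le\hat r|\bar G^{1/2}\phi|$ for $\phi\in\mathcal V$ and $i\notin\mathcal S$. Summing the squares gives $|\phi|^2\le2k^3|\bar G^{1/2}\phi|^2$ on $\mathcal V$.

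For general $\phi=\phi_1+\phi_2$ with $\phi_1\in\mathcal V$ and $\phi_2\perp\mathcal V$, the definition of $\mathcal V$ gives $|\phi_2|^2\le2|\bar G^{1/2}\phi|^2$. Hence $|\bar G^{1/2}\phi_1|\le3|\bar G^{1/2}\phi|$, and (5.16) follows.

*Step 2: the list.* For $i\in\mathcal T$, round $\hat\tau_i$ up to the next member $\tilde\tau_i$ of $\{e^{-j}:0\le j\le\lceil3x\rceil\}$. Put

$$\tilde S=\sum_{i\in\mathcal S}(1+u_{0i})A_i+\sum_{i\in\mathcal T}\tilde\tau_iA_i .$$

Since $\lambda_{\min}(\hat S)\ge\theta e^{-2x}\ge e^{-3x}$, we have $\hat S/(30k^3)\preceq\tilde S\preceq4\hat S$. In particular, the product of the $\hat r$ smallest eigenvalues of $\tilde S$ is at most $(4\theta)^{\hat r}e^{-\Lambda}\le e^{-cx}$.

Given $u_0$ and $\hat r$, there are at most $(Ckx)^{\min(\hat r,k)}$ possible matrices $\tilde S$. The logarithm of this number is $o(x)$ as $\varepsilon\to0$, uniformly in $x\ge1/\eta$. To see this, use $\hat r\le C\theta x$ when $x\le\varepsilon^{-6}$, and $k\le\sqrt x$ otherwise. So there are $e^{o(x)}$ possible triples $(u_0,\hat r,\tilde S)$.

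*Step 3: one member of the list.* Fix such a triple. Let $\mathcal F$ be spanned by eigenvectors of $\tilde S$ for its $\hat r$ smallest eigenvalues. The fixed space $\mathcal F_1=\sum_{i\ge0}R_0A_i\mathcal F$ has dimension at most $(k+1)x$. By the chi-squared tail bound, the projection of $z$ on $\mathcal F_1$ has norm at most $\varepsilon^{-2}\sqrt x$, except with probability $e^{-x}$.

Suppose that this bound holds and that the triple occurs. For $\phi\in\mathcal F$ we have $R_0\hat S\phi\in\mathcal F_1$. So (5.14) gives

$$|\phi'z|\le|\phi'\hat S(\hat w-R_0z)|+|(R_0\hat S\phi)'z|\le2\varepsilon^{-5}\sqrt x\,|\phi|_{\hat S}\le\varepsilon^{-10}\sqrt x\,(\phi'\tilde S\phi)^{1/2}.$$

The projection of $z$ on $\mathcal F$ therefore lies in a fixed ellipsoid of volume at most

$$(C\varepsilon^{-20}x/\hat r)^{\hat r/2}e^{-cx/2}=e^{-cx/2+o(x)} .$$

Its density is at most one. A union bound over the triples completes the proof. $\square$

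### 5.6. Regarding Theorem 2.1

Existence was shown in Section 5.5, and the bound on $\bar h$ follows from (5.1) and (5.6). Lemma 5.5(b) gives $|\hat h|\le\varepsilon^{-2}+C\sqrt Je^{C\varepsilon J}$. Since $\varepsilon/\theta^7\to0$, Lemma 5.7 yields

$$\mathrm E|\hat h|^8+\mathrm E\Lambda^8\le C\varepsilon^{-16}. \tag{5.17}$$

Let $\mathcal E_1$ be the overwhelming event on which $\mathcal E$ occurs, $J<1/\eta$, and (5.12) holds with $C_1=C_2=C_3=I$. On $\mathcal E_1$, Lemma 5.5(b) gives $\|\hat h\|_\infty\le\eta+C\delta\eta^{-1/2}\le C\eta$.

Now $h^*$ is again evaluated at $z$. Apply (5.13) with $h=h^*$ and $\phi=w$, and put $u=\hat h-h^*$. Since $\hat w-w=-\hat S^{-1}Uw$,

$$0\le\operatorname{tr}(UY)+\operatorname{tr}\{\tilde U-\log(I+\tilde U)\}-w'U\hat S^{-1}Uw .$$

The first term is at most $\varepsilon^{20}|u|$. The second is $\{\frac12+O(\eta)\}|u|^2$. By (5.12), $|Uw|^2=\{1+O(\eta)\}|u|^2$, so the quadratic form is $\{1+O(\eta)\}|u|^2$. Hence $|u|\le3\varepsilon^{20}$. The bound on $\mathrm E\hat h$ follows by applying the Cauchy–Schwarz inequality on $\mathcal E_1^c$, with (5.9) and (5.17). $\square$

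### 5.7. Regarding Theorems 3.1 and 4.1

We first dispose of $\mathcal E_1^c$. Since $I+\Omega(\hat h)\succeq0$, we have $0\le\Phi_2(\hat h)\le1+\gamma(\hat h)\le1+|\hat h|$. Hence $0\le\mathrm{mse}/g\le3(1+|\hat h|)$ and

$$\Phi_1(\hat h)^{1/2}\le|\hat h|\xi+(1+|\hat h|)^{1/2}|\hat w-z|_{\hat S}.$$

From (5.13) with $h=0$ and $\phi=z$,

$$|\hat w-z|_{\hat S}^2\le\langle h^{(1)},\hat h\rangle+\operatorname{tr}(\hat S-I-\log\hat S)\le|h^{(1)}||\hat h|+C|\hat h|^2/\theta+\Lambda .$$

By (5.17), $\Phi_1(\hat h)$ and $\mathrm{mse}/g$ have second moments at most $\varepsilon^{-C}$. So do $\gamma(h^*)$ and the $[\Phi_i]$, which are bounded by fixed polynomials in $k$, $\xi$ and the $|h^{(d)}|$. Thus $\mathcal E_1^c$ contributes $O(\varepsilon^2)$ to all their expectations.

On $\mathcal E_1$, the cap in (4.1) is inactive by (5.2) and (5.10). The bounds (5.10) also hold for complex $h$ with $|h-h^*|\le1$. By Cauchy's estimate, $\Phi_i(\hat h)-\Phi_i(h^*)=O(\varepsilon^{-8}\varepsilon^{20})$ on $\mathcal E_1$. Lemma 5.3, (5.2) and (5.3) now give

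$$\begin{aligned}\mathrm{MSE}/g&=1+\mathrm E[\Phi_1]+O(\varepsilon^2),\\ \mathrm E(\mathrm{mse})/g&=1+\gamma(\bar h)-\mathrm E[\Phi_2]+2\mathrm E[\Phi_3]+O(\varepsilon^2).\end{aligned} \tag{5.18}$$

Both $[\Phi_1]$ and $[\Phi_2]$ are linear combinations of terms $\mathbf e'T\mathbf e$, where $T$ is a tree with $a+q\ge2$. Write such a term as $\operatorname{tr}(M_1M_2T)$ with $M_1=M_2=\mathbf e\mathbf e'$. By the gluing rule and Lemma 5.1(a), its expectation is $O(\varepsilon^{\lceil a/2\rceil}\rho^q)$, and it is zero if $a=1$. The contributions are as follows.

* The term with $a=2$, $q=0$ gives $\mathrm E|b(h^{(1)})|^2=2\sum|b(f_j)|^2=g_3/g$.
* The terms with $a=0$, $q=2$ give $\sum_{d_1+d_2\le400}b(\bar h^{(d_1)})'b(\bar h^{(d_2)})$. By (5.6), this is $|b(\bar h)|^2+O(\varepsilon^2)$.
* All other terms give $O(\varepsilon^2+\varepsilon\rho+\rho^3)$, and $\rho^3\le\varepsilon\rho$.

Hence

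$$\mathrm E[\Phi_i]=g_3/g+|b(\bar h)|^2+O(\varepsilon^2+\varepsilon\rho),\qquad i=1,2.$$

In $\Phi_3$, expand $N^{-1}=\sum_j(I-N)^j$. Each term then arises by inserting trees into a diagram whose graph is a single cycle through the trace containing $\mathbf e\mathbf e'$. So $\chi_0=1$. The expectation is $O(\varepsilon^{1+\lceil a/2\rceil}\rho^q)$, and it is zero if $a=1$. The constant term is $g_3/g$. Therefore $\mathrm E[\Phi_3]=g_3/g+O(\varepsilon^2+\varepsilon\rho)$.

Substitution in (5.18) proves (3.1) and (4.2). The two stated inequalities follow from $|b(\bar h)|+|\gamma(\bar h)|\le C\rho$, $2\varepsilon\rho\le\varepsilon^2+\rho^2$ and $\varepsilon^2\le\rho\le1$. $\square$

### 5.8. Regarding Proposition 4.1

Take $p=0$ and $\sigma=(1,1)$. Observe $y_0=v_1+v_2$, where $v_1,v_2$ are independent with variances $\sigma_1,\sigma_2$. For $i=1,2$, observe also an independent sample of size $\nu$ from $N(0,1+\sigma_i)$. Then $\varepsilon\le8/\nu$.

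For $\mu=v_1$ we have $t(\tau)=\tau_1y_0/(\tau_1+\tau_2)$. In the direction $(1,-1)$, the derivative of $t$ has variance $1/(\tau_1+\tau_2)$, and the information is at most $\nu$. So $g_3(\tau)\ge1/\{\nu(\tau_1+\tau_2)\}$.

With positive probability, independently of $y_0$, both samples have mean square at most one. Their likelihoods then decrease in $\tau_1$ and $\tau_2$, which forces $\hat\sigma_1+\hat\sigma_2\le y_0^2$. Since $\mathrm Ey_0^{-2}=\infty$, the result follows. $\square$

### 5.9. Regarding Theorem 4.2

We may always raise $k$ by adding independent samples of size $\nu$, each with its own unknown variance. In the examples below this changes none of $\varepsilon$, $g$, $g_3$, MSE and mse. So we may assume $k\le(\nu/11)^3$. Both examples have $p=0$.

*First example.* Let $y_{ij}=v_i+e_{ij}$, $i\le\nu$, $j=1,2$, and $\mu=v_1$. Put $D=\operatorname{var}(e_{ij})/2$ and $\lambda=\operatorname{var}(v_i)+D$, with true values $D=1$ and $\lambda=2$. Then $\varepsilon=10/\nu$, and

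$$t=(1-D/\lambda)\bar y_1,\qquad g=D-D^2/\lambda,\qquad g_3=4D^2/(\nu\lambda).$$

The unconstrained estimators $\hat D$ and $\hat\lambda/2$ are independent $\chi^2_\nu/\nu$ variables. The constraint and the cap act with exponentially small probability, and by the Cauchy–Schwarz inequality their effect is exponentially small. By symmetry, $\bar y_1^2$ may be replaced by $\hat\lambda$ in $\mathrm E\{(\hat D/\hat\lambda-1/2)^2\bar y_1^2\}$. Up to exponentially small terms, we get

$$\frac{\mathrm{MSE}}g=\frac{\nu+2}{\nu-2},\qquad\frac{\mathrm E(\mathrm{mse})}g=2-\frac{\nu+2}{\nu-2}\Big(1-\frac8\nu\Big).$$

The relative remainder is $8/\{\nu(\nu-2)\}$ and the relative bias is $16/\{\nu(\nu-2)\}$. This proves the first inequality when $k\varepsilon^2$ is bounded, and the second when $k$ is bounded.

*Second example.* We use incidental parameters, in the manner of Neyman and Scott (1948). A similar cubic threshold for modified profile likelihoods in stratified models appears in Sartori (2003).

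Let $q=k-1$, and let all $\sigma_i=1$. The observations are independent and fall into $2q+1$ groups of size $\nu$. For each $j\le q$ there are two groups, with variances

$$1+\frac{h_j}2+\frac{h_k}{2\sqrt q}\qquad\text{and}\qquad1+\frac{h_j}4 .$$

Each observation in the last group is the sum of a random effect of variance $\tau_k/2$ and an error of variance $1/2$. This is a model of type (P1). Let $\mu$ be one random effect in the last group. Then $\gamma(h)=h_k/2$ and $|b(h)|^2=h_k^2/4$.

Put $\mathbf a=(2,1)'/\sqrt5$, $\mathbf b=(1,-2)'/\sqrt5$ and $\vartheta=h_k/(2\sqrt5)$. The variance increments of the $j$th pair have the form $\alpha_j\mathbf a+q^{-1/2}\vartheta\mathbf b$. We have

$$|h|^2=\nu\Big(\sum\alpha_j^2+6\vartheta^2\Big),\qquad h_j=4(\alpha_j-2q^{-1/2}\vartheta)/\sqrt5,$$

which gives $6/\nu\le\varepsilon\le11/\nu$.

Write the two mean squares of a pair, each minus one, as $x\mathbf a+y\mathbf b$. Operations on two-vectors below are componentwise. At the increment $\mathbf d=\alpha\mathbf a+\omega\mathbf b$, the score is proportional to $(x\mathbf a+y\mathbf b-\mathbf d)/(1+\mathbf d)^2$. Near the origin, choose $\alpha$ so that the $\mathbf a$-component of this vector vanishes, and call its $\mathbf b$-component $\psi(\omega,x,y)$. If $1+x_0$ is the mean square of the last group, the equation for $\vartheta$ is

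$$q^{-1/2}\sum_{j=1}^q\psi(q^{-1/2}\vartheta,x_j,y_j)+\sqrt5\,\frac{x_0-\sqrt5\vartheta}{(1+\sqrt5\vartheta)^2}=0. \tag{5.19}$$

Let $c_{ij}=\mathbf a_1^i\mathbf b_1^j+\mathbf a_2^i\mathbf b_2^j$. Then $c_{21}=2/5^{3/2}$, $c_{12}=6/5^{3/2}$, $c_{31}=6/25$ and $c_{22}=8/25$. Put $\kappa=4c_{12}^2-c_{22}=104/125$. At $\omega=0$, the defining equations are

$$x=\alpha+\psi(2c_{21}\alpha+c_{31}\alpha^2),\qquad y=\psi(1+2c_{12}\alpha+c_{22}\alpha^2).$$

Solving degree by degree gives

$$\alpha=x-2c_{21}xy+4c_{21}^2xy^2+(4c_{21}c_{12}-c_{31})x^2y+\cdots,$$

$$\psi^{(1)}=y,\qquad\psi^{(2)}=-2c_{12}xy,\qquad\psi^{(3)}=4c_{21}c_{12}xy^2+\kappa x^2y .$$

The coefficient of $x^2y^2$ in $\psi^{(4)}$ is $-2c_{12}(4c_{21}c_{12}-c_{31})-4c_{21}\kappa$. Its other monomials are $x^3y$ and $xy^3$, whose means are $O(\nu^{-3})$. Also

$$\mathrm Exy=0,\qquad\mathrm Ex^2y=8c_{21}/\nu^2,\qquad\mathrm Exy^2=8c_{12}/\nu^2,\qquad\mathrm Ex^2y^2=4/\nu^2+O(\nu^{-3}).$$

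Hence $\mathrm E\psi^{(1)}=\mathrm E\psi^{(2)}=0$, and

$$\mathrm E(\psi^{(3)}+\psi^{(4)})=\frac{8(c_{12}c_{31}-c_{21}\kappa)}{\nu^2}+O(\nu^{-3})=-\frac{224}{5^{9/2}\nu^2}+O(\nu^{-3}).$$

Expand (5.19) as $\sum_{d,i}p_{di}\vartheta^i=0$, with $p_{di}$ homogeneous of degree $d$ in the centered mean squares. Then $p_{00}=0$ and $p_{01}=-6$. Uniformly in $q$ and $\nu\ge1$, and in every $L^r$, the coefficients that matter satisfy $p_{di}=O(\nu^{-d/2})$ for $i\ge1$. By independence, $p_{d0}-\mathrm Ep_{d0}=O(\nu^{-d/2})$ as well. Also $\mathrm Ep_{10}=\mathrm Ep_{20}=0$.

Solve recursively for the terms $\vartheta^{(d)}$. The difference $6\vartheta^{(3)}-p_{30}$ is a cubic form of size $O(\nu^{-3/2})$ whose coefficients do not depend on $\nu$. Its mean is a multiple of the third moment $8/\nu^2$ of a centered mean square. Taking $\nu=1$ shows that the multiplier is bounded uniformly in $q$. In $6\vartheta^{(4)}-p_{40}$, the constant $\mathrm Ep_{30}$ occurs only as a factor of a centered linear form, and the rest is $O(\nu^{-2})$. Therefore

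$$6\,\mathrm E(\vartheta^{(3)}+\vartheta^{(4)})=\sqrt q\,\mathrm E(\psi^{(3)}+\psi^{(4)})+O(\nu^{-2}).$$

The formal solution is unique, so $h_k^{(d)}=2\sqrt5\,\vartheta^{(d)}$. By (5.6), the degrees above four contribute $O(\delta\rho)$ to $\bar h_k$. Thus

$$\bar h_k=-\frac{224}{1875}\,\frac{\sqrt q}{\nu^2}+O(\varepsilon^2+\delta\rho).$$

For $k$ and $\nu$ larger than absolute constants, $|\bar h_k|\ge c\rho$. Equation (4.2) then gives the second inequality of the theorem. Equation (3.1) gives the first when $\rho/\varepsilon=\sqrt k\,\varepsilon$ exceeds a sufficiently large absolute constant. The first example covers the remaining cases. $\square$
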